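\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2cm]{geometry}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\xb}{\bar x}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\large\bf Diphoton signals of large extra dimensions at hadron colliders:\\
the NLO interference in closed form and threshold corrections at NNLO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

We compute analytically the next-to-leading order (NLO) QCD corrections to the interference between the standard model and the ADD model in diphoton production. The interference equals a multiple of the photon-exchange Drell--Yan cross section plus an explicit finite remainder, for arbitrary infrared-safe cuts. It needs no slicing parameters, photon isolation or fragmentation functions. We obtain elementary expressions for the invariant mass, rapidity and angular distributions, and check the calculation with a sum rule fixed by the QED beta function. We then extend the signal to NNLO, in the soft-virtual approximation for the interference and in full for the inclusive pure graviton term. At this order gluons of equal helicity give a small contribution that is absent from the published soft-virtual spin-2 coefficient.

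\section{Introduction}

Large extra dimensions offer a geometric explanation of the hierarchy between the weak scale and the Planck scale. In the model of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{add}, the standard model (SM) lives on a brane while gravity spreads into $d$ compact dimensions, so that the fundamental scale $M_s$ can lie in the TeV range. On the brane one sees a tower of Kaluza--Klein (KK) gravitons coupled to the energy-momentum tensor \cite{hlz}. Their exchange between partons and a photon pair gives the amplitude
\begin{equation}
G={\cal C}(Q^2)\,T^\gamma_{\mu\nu}T_{\rm QCD}^{\mu\nu},\qquad
{\cal C}(Q^2)=-\frac1{\overline M_P^2}\sum_n\frac1{Q^2-m_n^2+i0},
\label{def}
\end{equation}
where $Q$ is the diphoton mass and $\overline M_P$ the reduced Planck mass. The usual contact approximation is ${\cal C}=4\pi/\Lambda_T^4$. We keep ${\cal C}$ an arbitrary complex function, so our results hold for any KK spectrum with universal couplings. The excess over the SM consists of an interference term $\sigma_I$, linear in ${\cal C}$, and a pure graviton term $\sigma_G\propto|{\cal C}|^2$. Diphoton data now require $M_s$ to exceed $7.1$--$11.1$ TeV, depending on the convention \cite{cms}. Well below this scale $\sigma_I$ is the leading effect.

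QCD corrections to this signal are large. Following the leading order (LO) studies \cite{lo}, Kumar, Mathews, Ravindran and Tripathi computed it to NLO \cite{kmrt}. They integrated numerically with two slicing parameters, to which they attributed an uncertainty of about $6.7\%$, and used smooth-cone isolation \cite{frix} to remove fragmentation. Later work added parton showers \cite{ps} and NLO corrections with an extra jet \cite{jet}. To our knowledge the interference is known only numerically, and only to NLO.

The related processes are known much better. The SM background has reached NNLO and N$^3$LO \cite{sm}. Graviton exchange in dilepton production is known analytically at NLO \cite{dynlo} and NNLO \cite{sv,dynnlo}, with soft-virtual terms at N$^3$LO \cite{n3}. There, however, the interference drops out of the mass distribution, because the SM amplitude has spin one. For photons it survives, and the SM amplitude does not factorise into production and decay.

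In this paper we solve the NLO interference in closed form. The main results are Eq.~(\ref{master}) for arbitrary cuts and Eqs.~(\ref{qq})--(\ref{gg}) for the mass distribution. We then give the terms of the NNLO interference that are singular at threshold. The regular NNLO terms of $\sigma_I$ are not computed, and we make no numerical study.

\section{The Diphoton Production}

We work to lowest order in $\alpha=e^2/4\pi$, with $N$ colours, $n_f$ massless quarks, $C_F=(N^2-1)/2N$, $T_F=1/2$ and $a_s=\alpha_s/4\pi$. We use the $\overline{\rm MS}$ scheme with $\mu_F=\mu_R=Q$. Partons carry the labels $1,2,3$ and photons the labels $4,5$. Helicities and the invariants $s_{ij}$ refer to outgoing particles.

The tensor $T^\gamma_{\mu\nu}$ is conserved and traceless, and creates only photons of opposite helicity. For the configuration $(1^-,2^+,4^-,5^+)$, the LO amplitudes in the SM ($S$) and for KK exchange ($G$) are, up to constant phases and unit colour matrices,
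\begin{equation}
S^0_q=2e^2e_q^2\frac{\ab{14}^2}{\ab{15}\ab{25}},\qquad
G^0_q={\cal C}\,\frac{\ab{14}^3\ab{24}[45]^2}{\ab{12}^2},\qquad
G^0_g={\cal C}\,\frac{\ab{14}^4[45]^2}{\ab{12}^2}.
\label{born}
\end{equation}
Put $x=|s_{14}|/Q^2$ and $\xb=1-x$. Phases can be chosen so that these amplitudes equal $2e^2e_q^2\sqrt{x/\xb}$, ${\cal C}Q^4\sqrt{x^3\xb}$ and ${\cal C}Q^4x^2$, the interference being constructive for ${\cal C}>0$ \cite{lo}.

Observables are symmetric in the photons, so a symmetrisation under $x\leftrightarrow\xb$ is always understood. There are four helicity configurations. With the average $1/4N$ and the phase space factor $dx/32\pi Q^2$ they give
\begin{equation}
\frac{d\hat\sigma_I}{dx}=\frac{\alpha Q^2}{6N}\,\re{\cal C}\;e_q^2\,3x^2 .
\end{equation}
We therefore define coefficient functions by
\begin{equation}
Q^2\frac{d\sigma_I}{dQ^2}=\frac{\alpha Q^2}{6N}\sum_{ab}\int dx_a\,dx_b\,dz\,
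f_a(x_a)f_b(x_b)\,\tau\,\delta(\tau-zx_ax_b)\,\re\big[{\cal C}^*\Delta_{ab}(z)\big].
\label{had}
\end{equation}
Here $\tau=Q^2/s_H$ and $z=Q^2/\hat s$, with $s_H$ and $\hat s$ the squared hadronic and partonic energies.

At LO, $\Delta_{q\bar q}=e_q^2\,\delta(1-z)$. Both the flavour weight and the angular distribution are those of the Drell--Yan (DY) process $q\bar q\to\gamma^*\to\ell^+\ell^-$. With the photons in place of the leptons,
\begin{equation}
d\sigma_I^{\rm LO}=\frac{Q^4\,\re{\cal C}}{8\pi\alpha}\,d\sigma_{\rm DY}^{\rm LO}.
\label{lo}
\end{equation}
The subtraction terms of an NLO calculation, their integrals and the collinear counterterms depend on the process only through its Born cross section \cite{cs}. They are thus common to the two sides of Eq.~(\ref{lo}). We need only the differences of the virtual and of the real corrections, in four dimensions.

The virtual amplitudes are known. Let $F_V$ be the quark vector form factor and $F_q,F_g$ the form factors of the energy-momentum tensor, all equal to one at tree level. From \cite{dynlo,ff}, \cite{oneloop,qqloops} and \cite{bdd} respectively, to order $a_s$,
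\begin{equation}
\frac{F_q}{F_V}=1-2C_Fa_s,\qquad
\frac{S_q}{S_q^0F_V}=1+C_Fa_s\,r(x),\qquad
S_g=4\alpha\alpha_s\,\Sigma\,b(x),
\label{virt}
\end{equation}
where $\Sigma=\sum_qe_q^2$. With $\ell(x)=\ln^2x+2\pi i\ln x$, the two functions are
\begin{align}
r(x)&=1+\ell(x)+\frac{\ell(\xb)}{x^2}+\frac{2+x}{x}\,(\ln\xb+i\pi),\\
b(x)&=-1-\frac{1+\xb^2}{2x^2}\,\ell(\xb)-\frac{1+\xb}{x}\,(\ln\xb+i\pi).
\end{align}
The quark box $S_g$ interferes with $G^0_g$ at order $a_s$ and so belongs to the NLO correction.

The real corrections come from $q\bar q\to\gamma\gamma g$ and its crossings. The amplitudes with an extra gluon $3^+$ are those of Eq.~(\ref{born}), in exactly the form written there, multiplied by
\begin{equation}
\sqrt2\,g_s\,T^a\,\frac{\ab{12}}{\ab{13}\ab{32}},
\label{eik}
\end{equation}
with $T^a$ in the representation of partons 1 and 2. For the SM this is standard \cite{mp}. For the graviton it is the Parke--Taylor form familiar from stress tensor form factors \cite{bgmty}.

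The graviton formula can be verified by counting contact terms, as in \cite{cek}. The amplitude $G/{\cal C}$ has poles only in $s_{12}$, $s_{13}$ and $s_{23}$. At $\ab{ij}=0$ the proposed expressions factorise like the Parke--Taylor amplitudes, into a splitting amplitude times Eq.~(\ref{born}). For example, if the quark carries a fraction $\eta$ of a collinear $q\bar q$ pair of momentum $P$, then
\[
\frac{\ab{14}^3\ab{24}}{\ab{12}\ab{13}\ab{32}}\to\frac{\eta}{\ab{12}}\,\frac{\ab{P4}^4}{\ab{P3}\ab{3P}} .
\]
A residue at $[ij]=0$ would require a two-parton tree amplitude with both helicities positive, and this vanishes. The difference from the true amplitude is therefore a polynomial in the spinors, of mass dimension three. But a polynomial with these helicities has dimension at least $\sum_i|h_i|\ge4$. Hence the difference is zero.

The other helicity configurations of $q\bar qg\gamma\gamma$ follow from $1\leftrightarrow2$, $4\leftrightarrow5$ and parity. Parity conjugates the spinor factors but not ${\cal C}$, so the real correction is proportional to $\re{\cal C}$.

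We now evaluate $S^*G$ in the diphoton rest frame. Let $E_i>0$ and $\vec n_i$ be the physical energies and directions of the two fermions, and let $\vec n$ be the direction of photon 4. Represent these directions by unit spinors $\chi_i$ and $\xi$, with $\chi_1$ and $\chi_2$ real. Photon 5 moves along $-\vec n$, so
\[
\ab{i4}=\sqrt{2E_iQ}\;\chi_i\wedge\xi,\qquad \ab{i5}^*=\sqrt{2E_iQ}\;\chi_i^\dagger\xi ,
\]
where $\wedge$ is the antisymmetric product. Crossing phases are common to $S$ and $G$ and cancel. Apart from the squared modulus of Eq.~(\ref{eik}), we find
\begin{equation}
S^*G=2e^2e_q^2\,{\cal C}\,\frac{Q^2s_{14}^2}{|s_{12}|}\;W,\qquad
W=-\frac{(\chi_1\wedge\xi)(\chi_2\wedge\xi)}{(\chi_1^\dagger\xi)(\chi_2^\dagger\xi)} .
\label{W}
\end{equation}
The constant sign is fixed by $W=1$ at Born kinematics, where $\vec n_2=-\vec n_1$.

The DY amplitude is proportional to $\ab{14}^2/(\ab{12}\ab{45})$ times the same factor (\ref{eik}). Thus, for each helicity configuration, {\it the real interference is the DY squared matrix element multiplied by $\re W$}, in the normalisation of Eq.~(\ref{lo}).

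Let $\Theta$ be the angle between $\vec n_1$ and $\vec n_2$, and define
\begin{equation}
w=\cos^2\frac\Theta2=\frac{s_{13}s_{23}}{(Q^2-s_{13})(Q^2-s_{23})},\qquad
\lambda=\cot\frac\Theta2,\qquad X_i=\frac{1-\vec n\cdot\vec n_i}{2}.
\label{w}
\end{equation}
The second form of $w$ follows from $|s_{12}|=4E_1E_2\sin^2(\Theta/2)$ and $2E_iQ=|Q^2-s_{jk}|$. Note also that $|s_{i4}|=2E_iQX_i$.

Take the polar axis along $\vec n_1$. Then $\chi_1=(1,0)$, $\chi_2\propto(\lambda,1)$ and $\xi\propto(1,\zeta)$, where $|\zeta|^2=X_1/(1-X_1)$ and $\arg\zeta$ is the azimuth. This gives
\begin{equation}
W=\frac{\zeta(1-\lambda\zeta)}{\zeta+\lambda}
=1+\lambda^2-\lambda\zeta-\frac{\lambda(1+\lambda^2)}{\zeta+\lambda}.
\label{Wz}
\end{equation}
As in the evaluation of two-particle unitarity cuts \cite{mast}, the azimuthal average follows from Cauchy's theorem. It vanishes for $|\zeta|<\lambda$. For $|\zeta|>\lambda$, that is for $X_1>w$, it equals $1+\lambda^2=1/(1-w)$. Since $W$ is symmetric in the two fermions, for $i=1,2$ we obtain
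\begin{equation}
\int\frac{d\Omega}{4\pi}\,3X_i^2\,W=\frac1{1-w}\int_w^13X^2\,dX=1+w+w^2 .
\label{key}
\end{equation}

To assemble the cross section for $a+b\to\gamma\gamma+c$, write
\[
(p_a-p_c)^2=-\hat s(1-z)y,\qquad A=z+(1-z)y,\qquad B=1-(1-z)y,
\]
with $0<y<1$. The real DY correction is $a_sK\cdot3(\epsilon_1^2X_1^2+\epsilon_2^2X_2^2)\,dy\,d\Omega/4\pi$ \cite{dy}, where $\epsilon_i=2E_iQ/\hat s$ and
\begin{equation}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
ab&K&(\epsilon_1,\epsilon_2)&w&\lambda^2\\ \hline
q\bar q&\dfrac{2C_F}{(1-z)y(1-y)}&(B,A)&\dfrac{(1-z)^2y(1-y)}{AB}&\dfrac{(1-z)^2y(1-y)}{z}\\
qg&\dfrac{2T_F}{1-y}&(B,1-z)&\dfrac{1-y}{B}&\dfrac{1-y}{zy}
\end{array}
\label{tab}
\end{equation}
The remaining channels follow by charge conjugation and by exchanging the beams.

Let ${\cal O}$ be a bounded infrared-safe measurement function, which may include cuts and isolation. Let $\Delta^{\rm DY}_{ab}[{\cal O}]$ be the DY coefficient function through NLO for the same measurement. Equations (\ref{virt}) and (\ref{W}) give the complete NLO interference,
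\begin{equation}
\Delta_{ab}[{\cal O}]=e_q^2\,\Delta_{ab}^{\rm DY}[{\cal O}]
+a_s\big[V_{ab}\,\delta(1-z)+e_q^2R_{ab}(z)\big],
\label{master}
\end{equation}
where
\begin{align}
V_{q\bar q}&=e_q^2C_F\int_0^1dx\,3x^2\,[r(x)-2]\,{\cal O},\qquad
V_{gg}=\frac{\Sigma}{C_F}\int_0^1dx\,3x^2\,b(x)\,{\cal O},\label{V}\\
R_{ab}&=\int_0^1dy\int\frac{d\Omega}{4\pi}\;3K\,(\epsilon_1^2X_1^2+\epsilon_2^2X_2^2)\,(\re W-1)\,{\cal O}.
\label{R}
\end{align}
At this order $V_{qg}=R_{gg}=\Delta^{\rm DY}_{gg}=0$. The normalisation of $V_{gg}$ is the ratio of couplings, $4\alpha\alpha_s/2e^2=2a_s$, times the ratio of colour averages, $N/(N^2-1)=1/2C_F$.

It remains to show that $R_{ab}$ is finite. Equation (\ref{Wz}) gives $W-1=-\lambda(1+\zeta^2)/(\zeta+\lambda)$, and $d\Omega/4\pi=d^2\zeta/\pi(1+|\zeta|^2)^2$. Therefore
\begin{equation}
\int\frac{d\Omega}{4\pi}\,|W-1|\le\frac\lambda\pi\int\frac{d^2\zeta}{(1+|\zeta|^2)\,|\zeta+\lambda|}
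\le{\rm const}\cdot\ln(1+\lambda).
\label{bound}
\end{equation}
Indeed, the $\zeta$ integral is bounded uniformly in $\lambda$, and splitting it at $|\zeta|=\lambda/2$ shows that it is $O(\lambda^{-1}\ln\lambda)$ for large $\lambda$.

In the $q\bar q$ channel, $K\lambda=2C_F/\sqrt{zy(1-y)}$ is integrable in $y$ and regular at $z=1$. In the $qg$ channel, $K\ln(1+\lambda)$ behaves as $(1-y)^{-1/2}$ at one end and as $\ln y$ at the other. So Eq.~(\ref{R}) converges absolutely, even where a photon is collinear to a quark or to a beam.

\section{Analytical Results}

We first take ${\cal O}$ to be independent of the photon angles. The virtual terms require the two moments
\begin{align}
\int_0^1dx\,x^2r&=\frac13+\Big(\frac2{27}-\frac{2\pi i}9\Big)+(2-2\pi i)+\Big(-\frac{19}9+\frac{4\pi i}3\Big)
=\frac8{27}-\frac{8\pi i}9,\label{mr}\\
\int_0^1dx\,x^2b&=-\frac13+\Big(-\frac{28}{27}+\frac{10\pi i}9\Big)+\Big(\frac89-\frac{2\pi i}3\Big)
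=-\frac{13}{27}+\frac{4\pi i}9 .\label{mb}
\end{align}

Before using them we check Eqs.~(\ref{key}), (\ref{mr}) and (\ref{mb}) against one another. We use the relation between beta functions and cuts of stress tensor form factors explained by Caron-Huot and Wilhelm \cite{chw}. Let $F_\gamma$ be the two-photon form factor of the full energy-momentum tensor. This operator is not renormalised, so the $Q$ dependence of $F_\gamma$ is governed by the QED beta function. Through order $\alpha\alpha_s$,
\begin{equation}
\im F_\gamma=\frac\alpha3\,N\Sigma\,(1+3C_Fa_s).
\label{beta}
\end{equation}
By unitarity, $\im F_\gamma$ is proportional to our interference, crossed to $\gamma\gamma\to$ partons and integrated over all final states. The crossed DY term already supplies the factor $1+3C_Fa_s$ of $e^+e^-\to$ hadrons. The three remainders must therefore cancel.

In units of $C_Fa_s$, the quark virtual term is $-10/9-8\pi i/3$. The gluon term gains a relative factor $(N^2-1)^2/2N^2=2C_F^2$ on crossing and becomes $-26/9+8\pi i/3$. For the real term, let $u_1,u_2$ be the quark energy fractions, so that $w=(1-u_1)(1-u_2)/u_1u_2$. It equals
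\[
2\int_{u_1+u_2>1}du_1\,du_2\,\frac{u_1^2+u_2^2}{(1-u_1)(1-u_2)}\,(w+w^2)=2\Big(\frac32+\frac12\Big)=4 .
\]
The sum is
\begin{equation}
\Big(-\frac{10}9-\frac{8\pi i}3\Big)+\Big(-\frac{26}9+\frac{8\pi i}3\Big)+4=0,
\end{equation}
as required. This tests the real emission formula and both virtual terms, including their relative signs.

We turn to the distributions. By Eq.~(\ref{key}), $dR/dy=K(\epsilon_1^2+\epsilon_2^2)\,w(1+w)$. Using $AB=z+(1-z)^2y(1-y)$, we find
\begin{align}
\frac{dR_{q\bar q}}{dy}&=2C_F(1-z)\Big(\frac AB+\frac BA\Big)\Big(2-\frac z{AB}\Big),\label{yqq}\\
\frac{dR_{qg}}{dy}&=2T_F\,\big[(1-z)^2+B^2\big]\,\frac{B+1-y}{B^2}.\label{yqg}
\end{align}
The rapidity of the pair is $Y=\frac12\ln(x_aA/x_bB)$. At given $Q$, $Y$, $x_a$ and $x_b$, both $z$ and $y$ are fixed. Equations (\ref{yqq}) and (\ref{yqg}) thus give the rapidity distribution with no phase space integral left.

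For the mass distribution we integrate over $y$, using $A+B=1+z$:
\begin{align*}
R_{q\bar q}&=2C_F\int_z^1dB\,\Big[\frac{4(1+z-B)}{B}-\frac{2z}{B^2}\Big],\\
R_{qg}&=\frac{2T_F}{(1-z)^2}\int_z^1dB\,\Big[\frac{(1-z)^2}B+B\Big]\Big[2-z-\frac zB\Big].
\end{align*}
The exact coefficient functions of Eq.~(\ref{had}) through NLO are then
\begin{align}
\Delta_{q\bar q}&=e_q^2\Big\{\Delta^{\rm DY}_{q\bar q}
-a_sC_F\Big[\Big(\frac{10}9+\frac{8\pi i}3\Big)\delta(1-z)+8(1+z)\ln z+12(1-z)\Big]\Big\},\label{qq}\\
\Delta_{qg}&=e_q^2\Big\{\Delta^{\rm DY}_{qg}+a_sT_F\big[3z-2(2-z)\ln z\big]\Big\},\label{qg}\\
\Delta_{gg}&=a_s\,\frac{\Sigma}{C_F}\Big(-\frac{13}9+\frac{4\pi i}3\Big)\delta(1-z).\label{gg}
\end{align}
With ${\cal D}_k=[\ln^k(1-z)/(1-z)]_+$ and $\zeta_2=\pi^2/6$, the DY functions are \cite{dy}
\begin{align*}
\Delta^{\rm DY}_{q\bar q}&=\delta(1-z)+a_sC_F\Big[(8\zeta_2-16)\,\delta(1-z)+16{\cal D}_1
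-8(1+z)\ln(1-z)-4\frac{1+z^2}{1-z}\ln z\Big],\\
\Delta^{\rm DY}_{qg}&=a_sT_F\Big[2(1-2z+2z^2)\ln\frac{(1-z)^2}z+1+6z-7z^2\Big].
\end{align*}

Several properties follow without reference to a collider or a set of parton densities. The factorisation scale logarithms and plus distributions of the NLO interference are exactly those of DY. The real remainders (\ref{yqq}) and (\ref{yqg}) are non-negative and contain no threshold logarithms. For real ${\cal C}$, the quark virtual remainder shifts the $K$-factor by $-10\alpha_s/27\pi$, about $-1\%$, and the $gg$ channel has the opposite sign to the Born term. The absorptive part of the KK sum first enters at NLO, and only at $z=1$.

The angular distribution is also elementary. Choose any polar axis in the plane of the partons, for instance the Collins--Soper axis. Let $\theta$ be the polar angle of photon 4 and $x=\sin^2(\theta/2)$. Let $\theta_i$ be the signed polar angles of the fermions, with $t_i=\tan(\theta_i/2)$ and $c_i=\cos(\theta_i/2)$. On the circle $|\zeta|^2=x/\xb$ we have $X_1=c_1^2(\zeta-t_1)(x-t_1\xb\zeta)/\zeta$. Hence $X_1^2W=h(\zeta)/\zeta^2$, where
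\[
h(\zeta)=-c_1^4\,\frac{(x-t_1\xb\zeta)^2(\zeta-t_1)^3(\zeta-t_2)}{(1+t_1\zeta)(1+t_2\zeta)} .
\]
The residues of $h(\zeta)/\zeta^3$ at $\zeta=0$ and $\zeta=-1/t_i$ give
\begin{align}
\int\frac{d\phi}{2\pi}\,X_1^2W={}&\frac{h''(0)}2
+\vartheta(x-c_1^2)\,\frac{(1+t_1^2)(1+t_1t_2)}{t_1(t_1-t_2)}\nonumber\\
&+\vartheta(x-c_2^2)\,\frac{c_1^4(1+t_1t_2)^3(1+t_2^2)(t_2x+t_1\xb)^2}{t_2^3(t_2-t_1)},
\label{ang}
\end{align}
where $\vartheta$ is the step function. The average of $X_2^2W$ follows from $1\leftrightarrow2$. Inserted in Eq.~(\ref{R}), these expressions give the remainder of $d\sigma_I/dQ\,dY\,d\cos\theta$. Its partonic kernel is a piecewise quadratic polynomial in $\cos\theta$.

Isolation is included exactly through ${\cal O}$, but by Eq.~(\ref{bound}) the interference is finite without it. The same holds for $\sigma_G$, since $G/{\cal C}$ has no pole in any photon--parton invariant. The isolation used in \cite{kmrt} is therefore needed for finiteness only in the SM background. At NLO the ADD excess involves no fragmentation function and has no logarithmic divergence as the cone shrinks.

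We now go beyond NLO, beginning with $\sigma_G$. By rotational invariance, the integral of $T^\gamma_{\mu\nu}T^{\gamma*}_{\rho\sigma}$ over the photon angles is proportional to the spin-2 projector. The same is true for a massless lepton pair, and the ratio of the two is $\Gamma_{\gamma\gamma}/\Gamma_{\ell\ell}=2$ \cite{hlz}. To all orders in QCD this gives the familiar relation
\begin{equation}
\frac{d\sigma_G(\gamma\gamma)}{dQ\,dY}=2\,\frac{d\sigma_G(\ell^+\ell^-)}{dQ\,dY}.
\label{two}
\end{equation}
The inclusive NNLO mass distribution can thus be taken from the dilepton calculation \cite{dynnlo}, with one point requiring care.

At one loop, gluons of equal helicity also couple to a spin-2 state \cite{tjj}. This amplitude is not described by the form factor $F_g$. We need its size, and its sign relative to the SM box with the same helicities. For these helicities a Dirac fermion loop equals $-2$ times a complex scalar loop, and a gluon loop equals an adjoint complex scalar loop \cite{bm}. It suffices to consider a scalar of charge $e$ and mass $M$, and to let $M\to0$.

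At velocity $v$ and $c=\cos\theta$, the tree amplitudes for producing the scalar pair from equal and from opposite helicities are
\[
\frac{2e^2(1-v^2)}{1-v^2c^2},\qquad \frac{2e^2v^2(1-c^2)}{1-v^2c^2}.
\]
The $J=2$, $J_z=0$ component of the scalar stress tensor is $Q^2v^2P_2(c)/\sqrt6$. These phases make the scalar contribution to $\im F_\gamma$ positive, as for quarks in Eq.~(\ref{beta}).

Let $T_0$ be the one-loop matrix element of this component between equal helicities. The lowest local operator that could contribute to it has dimension six, so $T_0/Q^4$ obeys an unsubtracted dispersion relation. Its massless limit gives
\begin{equation}
\frac{T_0}{Q^2}=-\frac{e^2}{8\pi^2\sqrt6}\int_0^1dv\,v^4\int_{-1}^1\frac{dc\,P_2(c)}{1-v^2c^2}
=-\frac{e^2}{48\pi^2\sqrt6}.
\end{equation}
Here the double integral is $\sum_n4n/[(2n+1)(2n+3)(2n+5)]=1/6$.

In the same convention, consider the scalar box from equal to opposite helicities. Both tree amplitudes have non-negative partial waves. The box divided by $stu$ therefore has a positive spectral density at $t=0$, and is positive at low energy. The known amplitude \cite{gpr}, normalised to $+\alpha^2stu/630M^6$ at low energy, tends to $-4\alpha^2$ as $M\to0$. The massless box and $T_0$ thus have the same sign. Restoring the loop and colour factors, and using $d^2_{02}=\sqrt6\,x\xb$, we obtain
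\begin{equation}
G_g^{\rm eq}={\cal C}Q^4\,a_s\,\frac{n_f-N}3\,x\xb,\qquad S_g^{\rm eq}=4\alpha\alpha_s\Sigma .
\label{eq}
\end{equation}

Since $\int_0^1(x\xb/3)^2dx\big/\int_0^1x^4dx=1/54$, the $gg$ coefficient function of $\sigma_G$, normalised to $\delta(1-z)$ at LO, contains the term
\begin{equation}
a_s^2\,\frac{(N-n_f)^2}{54}\,\delta(1-z).
\label{new}
\end{equation}
This term is absent from the coefficient in Eq.~(19) of \cite{sv}. In units of $(\alpha_s/2\pi)^2$, the $n_f^2$ part of that coefficient is $1225/1296+2\zeta_2/3=|35/36+i\pi/3|^2$. That is exactly the square of the opposite-helicity amplitude, and Eq.~(\ref{new}) adds $1/216$ to it. The addition is numerically negligible, but it belongs in any NNLO result built from $F_g$ alone.

Finally we consider the interference beyond NLO, at fixed Collins--Soper angle with $0<x<1$. We use the universal soft-virtual (SV) formula for colourless final states \cite{univ}, as has been done for Higgs interference \cite{hint}. It states that the terms in $\delta(1-z)$ and ${\cal D}_k$ are the helicity-summed square of the infrared-subtracted virtual amplitude, times a function that depends only on the incoming partons. The subtraction is a factor common to all helicities and processes.

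Let $\Delta^G_q$ and $\Delta_g^G$ be the SV functions built from $|F_q|^2$ and $|F_g|^2$, normalised to $\delta(1-z)$ at LO \cite{sv,n3}. We apply the formula to $S+G$ and keep the term linear in ${\cal C}$. Helicity conservation allows only one quark form factor, so
\begin{equation}
\frac{d\Delta^{\rm SV}_{q\bar q}}{dx}=3e_q^2x^2\rho(x)\,\Delta^G_q(z),\qquad
\rho=\frac{S_q}{S^0_qF_q}=1+a_sC_F(r+2)+a_s^2\rho_2+\dots
\label{svq}
\end{equation}
The ratio $\rho$ is infrared finite. The coefficient of $a_s^2$ is
\begin{equation}
3e_q^2x^2\Big\{\Delta_q^{G,(2)}+C_F^2(r+2)\big[16{\cal D}_1+(8\zeta_2-20)\,\delta(1-z)\big]+\rho_2\,\delta(1-z)\Big\}.
\end{equation}
Both $S_q$ \cite{qqloops} and $F_q$ \cite{ff} are published through three loops, so Eq.~(\ref{svq}) also fixes this channel at N$^3$LO in the SV approximation.

For gluons, let $I$ be the one-loop infrared operator of Eq.~(2.11) of \cite{bdd}, and let $\beta_0=(11N-2n_f)/3$. Equation (4.5) of that paper and the one-loop form factor \cite{dynlo,ff} read
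\begin{align*}
\frac{S_g}{4\alpha\alpha_s\Sigma}&=b+2a_s\Big[\Big(I+\frac{i\pi\beta_0}2\Big)b+NF^{\rm L}-\frac{F^{\rm SL}}N\Big],\\
F_g&=1+2a_s\,(I+k_g),\qquad k_g=\frac{35n_f-203N}{36}.
\end{align*}
Here $F^{\rm L}$ and $F^{\rm SL}$ are the $-+-+$ functions in Eqs.~(4.10) and (4.15) of \cite{bdd}, taken at $t/s=-\xb$. We also have $\Delta_g^G=\delta(1-z)+a_s[16N{\cal D}_1+(8N\zeta_2+4k_g)\,\delta(1-z)]$. Multiplying this by $S_g/F_g$ and adding the equal-helicity product from Eq.~(\ref{eq}) gives
\begin{align}
\frac{d\Delta_{gg}^{\rm SV}}{dx}=\frac{3\Sigma}{C_F}\Big\{&a_s\,x^2b\;\delta(1-z)
+a_s^2\,x^2b\,\big[16N{\cal D}_1+(8N\zeta_2+2k_g+i\pi\beta_0)\,\delta(1-z)\big]\nonumber\\
&+a_s^2\Big[2x^2\Big(NF^{\rm L}-\frac{F^{\rm SL}}N\Big)+\frac{n_f-N}3\,x\xb\Big]\delta(1-z)\Big\}.
\label{svg}
\end{align}
No other channel has SV terms. At order $a_s$, Eqs.~(\ref{svq}) and (\ref{svg}) reproduce the singular terms of Eq.~(\ref{master}). We have proved convergence over all photon angles only at NLO, so these higher order terms should be used with an angular cut. They do not include the effect of an isolation veto.

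\section{Conclusions}

We have obtained the NLO interference between the SM and KK graviton exchange in diphoton production in closed form. Its real emission part is the DY matrix element times the real part of a single rational function $W$, which reduces to the factor $1+w+w^2$ after integration over the photon angles. This gives elementary mass, rapidity and angular distributions. For general cuts, Eq.~(\ref{master}) adds an absolutely convergent integral to the DY cross section. The ADD excess is thereby free of slicing parameters in the interference, and finite without isolation or fragmentation functions. The real and virtual terms satisfy an exact sum rule.

Beyond NLO, we have combined published amplitudes with the universal threshold formula to obtain all SV terms of the NNLO interference, and those of its quark channel at N$^3$LO. The inclusive pure graviton term follows at NNLO from the dilepton result, with the equal-helicity contribution (\ref{new}) included. The hard radiation terms of the NNLO interference, and the NNLO effect of photon cuts, remain to be computed.

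\end{document}
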